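\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathrm L}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Hh}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\renewcommand{\P}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\sU}{\mathscr U}
\newcommand{\BB}{\mathbb B}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof of embedding rigidity for\\ wreath-like product II$_1$ factors}
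\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chifan, Ioana, Osin and Sun proved that, for certain property (T) groups $G$ and wreath-like products $H$, every embedding of $\LL(G)$ into $\LL(H)$ comes from a character of $G$ and an embedding of $G$ into $H$. We give a short proof of their theorem, including the description of embeddings into amplifications. Averaging along a random walk on $G$ takes the place of orbit equivalence rigidity, cocycle superrigidity and second cohomology. The proof applies to every ICC property (T) group $G$ with an infinite abelian normal subgroup.
\end{abstract}

\section{Introduction}

All groups in this paper are countable, and ICC groups are understood to be infinite. Let $C,D$ be groups and let $D$ act on a nonempty countable set $I$. The class $\mathcal{WR}(C,D\curvearrowright I)$ of {\it wreath-like products} consists of the extensions
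$$1\longrightarrow\bigoplus_{i\in I}C_i\longrightarrow H\stackrel{\chi}{\longrightarrow}D\longrightarrow 1$$
in which $C_i\cong C$ and $hC_ih^{-1}=C_{\chi(h)i}$ for all $h\in H$ and $i\in I$. Chifan, Ioana, Osin and Sun introduced these groups in \cite{CIOS21} and found among them the first W$^*$-superrigid groups with property (T). In \cite{CIOS24} they went on to classify embeddings into $\LL(H)$, for $H$ in the following class.

\begin{defn}
A group $H\in\mathcal{WR}(C,D\curvearrowright I)$ belongs to $\mathcal C_0$ if
\begin{enumerate}
\item[(a)] $C$ is abelian and nontrivial,
\item[(b)] $D$ is an ICC subgroup of a hyperbolic group, and every nontrivial element of $D$ has virtually cyclic centralizer in $D$,
\item[(c)] the action $D\curvearrowright I$ has amenable stabilizers.
\end{enumerate}
\end{defn}

Our purpose is to give a simpler proof of their main result, \cite[Theorem 1.3]{CIOS24}. The canonical unitaries of $\LL(G)$ and $\LL(H)$ are denoted by $u_g$ and $v_h$. As in \cite{PV21}, $\M\hookrightarrow\N$ means that there is a unital $*$-homomorphism from $\M$ to $\N$, and $\M\hookrightarrow_{\rm s}\N$ means that $\M\hookrightarrow\N^t$ for some $t>0$.

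\begin{thm}\label{main}
Let $H\in\mathcal C_0$, and let $G$ be an ICC group with property (T) which has an infinite abelian normal subgroup $A$. Let $p\in\LL(H)$ be a nonzero projection and $\theta\colon\LL(G)\to p\LL(H)p$ a unital $*$-homomorphism. Then $p=1$ and
$$\theta(u_g)=\rho(g)\,uv_{\delta(g)}u^*\qquad(g\in G)$$
for a character $\rho\colon G\to\mathbb T$, an injective homomorphism $\delta\colon G\to H$ and a unitary $u\in\LL(H)$.

Thus $\LL(G)\hookrightarrow\LL(H)$ exactly when $G$ embeds into $H$. Furthermore, $\LL(G)\hookrightarrow_{\rm s}\LL(H)$ exactly when some finite index subgroup of $G$ embeds into $H$.
\end{thm}

In \cite{CIOS24} it is assumed that $\{aga^{-1}\mid a\in A\}$ is infinite for each $g\in G\setminus A$. This implies that $A$ is infinite, which is all we need. We also recover the description of all embeddings $\LL(G)\to\LL(H)^t$ from \cite[Theorem 5.6]{CIOS24}, see Theorem \ref{amplified}.

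The proof in \cite{CIOS24} begins by locating $\theta(\LL(A))$ and its relative commutant, using a theorem of Popa and Vaes on normalizers \cite{PV12} and a solidity result from \cite{CIOS21}. It then uses two conjugacy results for Cartan subalgebras \cite{Io10}, an extension \cite[Theorem 4.1]{CIOS21} of Popa's orbit equivalence strong rigidity \cite{Po04}, and Popa's cocycle superrigidity \cite{Po05}. Finally, it requires a strengthening of Jiang's theorem on second cohomology \cite{Ji15}, which rests on \cite[Theorem 3.3]{IPV10}. Later work on wreath-like products treats virtual isomorphisms \cite{CL25}, cocycle twists \cite{CFOT25} and bi-exactness \cite{CY26}. The last of these gives a new approach to the solidity step, but we know of no other proof of the embedding theorem.

We keep the first step, with a direct proof of the solidity statement, and use none of the other ingredients. The theorem of Popa and Vaes is the only rigidity theorem that we quote. To describe the argument, let $B=\bigoplus_iC_i$, let $\Delta<H\times H$ be the diagonal subgroup, and let $\Hh$ be the $\LL(G)$-$\LL(H)$-bimodule defined by $\theta$. We look for nonzero $G$-invariant submodules of finite dimension over four groups in turn.
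\begin{enumerate}
\item The first step gives one over $B\rtimes D$, inside $\Hh\otimes_{\LL(B)}\overline{\Hh}$.
\item Property (T) allows us to pass from $B\rtimes D$ to $D$ (Theorem \ref{split}).
\item The Cauchy--Schwarz inequality then gives one over the fiber product $H\times_DH$, inside $\Hh\otimes\Hh$.
\item Although $H$ need not split, $H\times_DH=B\rtimes\Delta$ always does. So Theorem \ref{split} applies again, and gives one over $\Delta$.
\end{enumerate}
From the last submodule we read off $\delta$ and $\rho$ (Theorem \ref{square}).

Theorem \ref{split} is a version of the results on rigid subalgebras of Bernoulli crossed products in \cite{Po03,Io06}. Our proof needs no malleability: it comes down to the fact that a nonzero measure on a countable set has an atom. Theorem \ref{square} is a relative of the height theorem \cite[Theorem 3.1]{IPV10}, see also \cite[Section 4]{DV24}. Both are deduced from one averaging lemma, Lemma \ref{average}. The idea of passing from $H$ to the split extension $B\rtimes D$ comes from \cite{CIOS21}, where it is carried out with equivalence relations. Other borrowed ideas are credited where they are used.

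\section{Preliminaries on groups and von Neumann algebras}

This section contains the results that we quote and four lemmas. From now on, $G$ is a group with property (T).

\subsection{Wreath-like products}

Given $H\in\mathcal C_0$, we use the notation $C,D,I,\chi$ from the introduction and put $B=\ker\chi$ and $\Q=\LL(B)$. We fix a lift $\hat d\in H$ of each $d\in D$. Since $B$ is abelian, $d\cdot b=\hat db\hat d^{-1}$ defines an action of $D$ on $B$. For $b=(b_i)\in B$, let $\supp b=\{i\in I\mid b_i\ne1\}$.

\begin{lem}\label{group}
Let $H\in\mathcal C_0$.
\begin{enumerate}
\item[(a)] Every $h\in H\setminus\{1\}$ has amenable centralizer. In particular, $H$ is ICC.
\item[(b)] There is a sequence $b_k\in B$ such that $b_k^{-1}hb_k\to\infty$ for every $h\in H\setminus B$.
\end{enumerate}
\end{lem}

\begin{proof}
We use that amenable subgroups of hyperbolic groups are virtually cyclic. An ICC group has no nontrivial virtually cyclic normal subgroup. Hence $D$ has no nontrivial amenable normal subgroup, and in particular $H$ is nonamenable.

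(a) It suffices to show that the image in $D$ of the centralizer is amenable. If $h\notin B$, this image centralizes $\chi(h)\neq1$. If $h\in B$, it preserves the finite nonempty set $\supp h$, so it is virtually contained in a point stabilizer.

(b) The elements of $D$ moving only finitely many points of $I$ form a normal subgroup. It is locally finite modulo the amenable kernel of the action, hence trivial. Let $h\notin B$. For each of the infinitely many $i$ with $\chi(h)i\ne i$ and each $c\in C_i\setminus\{1\}$, the commutator of $h$ and $c$ has support $\{i,\chi(h)i\}$. So the centralizer of $h$ in $B$ has infinite index. For $h'\in H$, the set $\{b\in B\mid b^{-1}hb=h'\}$ is empty or a coset of this centralizer, and is therefore null for an invariant mean on $B$. Enumerate these sets, for all $h\notin B$ and $h'\in H$, and choose $b_k$ outside the first $k$ of them.
\end{proof}

\subsection{Intertwining-by-bimodules}

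Let $(\M,\tau)$ be a separable tracial von Neumann algebra. Its unitary group is denoted by $\sU(\M)$ and its unit ball by $(\M)_1$.

\begin{thm}[{\cite[Theorem 2.1 and Corollary 2.3]{Po03}}]\label{popa}
For von Neumann subalgebras $\P\subset p\M p$ and $\D\subset q\M q$, the following are equivalent. We express them by writing $\P\prec\D$.
\begin{enumerate}
\item[(1)] For some projections $p_0\in\P$, $q_0\in\D$ and some normal unital $*$-homomorphism $\phi\colon p_0\P p_0\to q_0\D q_0$, there is a nonzero partial isometry $\xi\in p_0\M q_0$ with $a\xi=\xi\phi(a)$ for all $a\in p_0\P p_0$.
\item[(2)] No sequence $w_k\in\sU(\P)$ has $\|{\rm E}_\D(a^*w_ka')\|_2\to0$ for all $a,a'\in p\M q$.
\item[(3)] $p\LL^2(\M)q$ has a nonzero $\P$-$\D$-subbimodule of finite dimension over $\D$.
\end{enumerate}
\end{thm}

Suppose that $q=1$. Then (3) says that $p\LL^2(\langle\M,e_\D\rangle)p$ contains a nonzero $\P$-central vector. One calls $\P$ {\it amenable relative to} $\D$ if this space contains a net $\eta_k$ such that $\langle a\eta_k,\eta_k\rangle\to\tau(a)$ for $a\in p\M p$ and $\|a\eta_k-\eta_ka\|_2\to0$ for $a\in\P$. If $\D$ is amenable, this is equivalent to amenability of $\P$ \cite[Section 2.2]{OP07}.

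\begin{thm}[{\cite[Theorem 1.4]{PV12}}]\label{PV}
Let $\Lambda$ be a non-elementary hyperbolic group, $\N$ a tracial von Neumann algebra and $\M=\N\overline\otimes\LL(\Lambda)$. If $\P\subset p\M p$ is amenable, then $\P\prec\N\otimes1$ or the normalizer of $\P$ in $p\M p$ generates an algebra which is amenable relative to $\N\otimes1$.
\end{thm}

\subsection{Averaging along a random walk}

\begin{defn}
Let a group $\Gamma$ act freely on the right on a countable set $X$. Let $(e_x)_{x\in X}$ be the standard basis of $\ell^2(X)$, and put $R_\gamma e_x=e_{x\gamma^{-1}}$. A {\it $G$-$\Gamma$-module} is a closed $R(\Gamma)$-invariant subspace $\Hh\subset\ell^2(X)$ together with a unitary representation $U$ of $G$ on $\Hh$ commuting with $R(\Gamma)$.
\end{defn}

Operators on $\Hh$ are extended by zero to $\ell^2(X)$, and $\ell^\infty(X)$ acts on $\ell^2(X)$ by multiplication. For a subgroup $\Sigma<\Gamma$, the commutant $R(\Sigma)'$ has the faithful normal semifinite trace
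$$\Tr_\Sigma(a)=\sum_{x\in X/\Sigma}\langle ae_x,e_x\rangle.$$
We call a projection $q\in\BB(\Hh)$ {\it $\Sigma$-finite} if it commutes with $U(G)$ and $R(\Sigma)$, and $\Tr_\Sigma(q)<\infty$. The supremum of all $\Sigma$-finite projections is denoted by $z_\Sigma$, or by $z_\Sigma(\Hh)$. Clearly $R_\gamma z_\Sigma R_\gamma^*=z_{\gamma\Sigma\gamma^{-1}}$. The equality $z_{\{1\}}=0$ says that $U$ has no nonzero finite dimensional subrepresentation. In this case we call $\Hh$ {\it weakly mixing}.

Fix a finite generating set $S$ of $G$, with uniform probability measure $\mu$. Let $\mathfrak m\in\ell^\infty(G)^*$ be a weak$^*$ cluster point of $\frac1k\sum_{j=1}^k\mu^{*j}$. We use this same mean for all modules, and define
$$\Phi\colon\ell^\infty(X)\to\BB(\Hh),\qquad\langle\Phi(f)\xi,\eta\rangle=\mathfrak m\big(g\mapsto\langle fU_g\xi,U_g\eta\rangle\big).$$
The map $\Phi$ is unital and completely positive, and it commutes with conjugation by $R(\Gamma)$. Since $\mathfrak m*\mu=\mathfrak m$, every operator $a$ in its range is {\it harmonic}:
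$$a=\frac1{|S|}\sum_{s\in S}U_s^*aU_s.$$
Such averages are familiar from the theory of noncommutative Poisson boundaries \cite{Iz02,DP20}. Part (b) below is an averaged form of Popa's criterion; compare (b) and (c) with \cite[Section 2]{Va10}.

\begin{lem}\label{average}
Let $\Hh\subset\ell^2(X)$ be a $G$-$\Gamma$-module and let $\Sigma,\Sigma'<\Gamma$.
\begin{enumerate}
\item[(a)] If a harmonic operator $a\in\BB(\Hh)$ commutes with $R(\Sigma)$ and satisfies $0\le a\le1$ and $\Tr_\Sigma(a)<\infty$, then $a\le z_\Sigma$.
\item[(b)] As the finite set $F$ increases to $X$, the operators $\Phi(1_{F\Sigma})$ increase to $z_\Sigma$.
\item[(c)] $z_\Sigma z_{\Sigma'}=z_{\Sigma\cap\Sigma'}$.
\item[(d)] If $\Sigma$ is amenable and $z_\Sigma\ne0$, then $z_{\{1\}}\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In the Hilbert space $\LL^2(R(\Sigma)',\Tr_\Sigma)$, the vectors $U_s^*aU_s$ have the same norm as their average $a$. So they all equal $a$, and $a$ commutes with $U(G)$. Hence the spectral projections $1_{[\varepsilon,1]}(a)$, $\varepsilon>0$, are $\Sigma$-finite.

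(b) We have $\Tr_\Sigma(U_g^*1_{F\Sigma}U_g)\le|F|$ for all $g$. Applying $\mathfrak m$ to finite partial sums of the trace gives $\Tr_\Sigma(\Phi(1_{F\Sigma}))\le|F|$. By (a), the limit $a=\lim_F\Phi(1_{F\Sigma})$ satisfies $a\le z_\Sigma$. If $q$ is $\Sigma$-finite, then $\Tr_\Sigma(q\,\cdot\,q)$ is a bounded normal functional which is invariant under conjugation by $U(G)$. Therefore
$$\Tr_\Sigma(qaq)=\lim_F\Tr_\Sigma(q1_{F\Sigma}q)=\Tr_\Sigma(q).$$
Thus $(1-a)q=0$ for every such $q$, and $a=z_\Sigma$.

(c) Let $\Phi=W^*\pi(\cdot)W$ be the Stinespring dilation and put $y_\Sigma=\sup_F\pi(1_{F\Sigma})$. By (b), $W^*y_\Sigma W=z_\Sigma$. Since $W$ is an isometry and $y_\Sigma,z_\Sigma$ are projections, it follows that $y_\Sigma W=Wz_\Sigma$. By freeness, $F\Sigma\cap F\Sigma'$ is a finite union of orbits of $\Sigma\cap\Sigma'$, and it contains $F$. Hence $y_\Sigma y_{\Sigma'}=y_{\Sigma\cap\Sigma'}$, and $z_\Sigma z_{\Sigma'}=W^*y_\Sigma y_{\Sigma'}W=z_{\Sigma\cap\Sigma'}$.

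(d) Let $q\ne0$ be $\Sigma$-finite. Averaging over $R(\Sigma)$ with an invariant mean and then applying $\Tr_\Sigma(q)^{-1}\Tr_\Sigma$ gives a state on $\BB(q\Hh)$ which is invariant under conjugation by $U(G)$. The existence of such a state implies that $U\otimes\overline U$ has almost invariant vectors \cite[Theorem 5.1]{Be90}. By property (T), $U(G)$ commutes with a nonzero Hilbert--Schmidt operator, and hence with a nonzero finite rank projection.
\end{proof}

\subsection{Amenable subalgebras normalized by $G$}\label{setup}

Let $H\in\mathcal C_0$ and $X=\{1,\dots,n\}\times H$. Then $R(H)'=\N:=\mathbb M_n(\LL(H))$, and we equip $\N$ with the non-normalized trace $\Tr_H$. We place $\LL(H)$, and with it $\Q$, in the upper left corner of $\N$. For $F\subset D$, let $P_F$ be the orthogonal projection of $\LL^2(\N)$ onto the matrices whose entries are supported on $\chi^{-1}(F)$.

If $p\in\N$ is a projection, any homomorphism $U\colon G\to\sU(p\N p)$ makes $\Hh=p\ell^2(X)$ a $G$-$H$-module. For $\P\subset p\N p$, conditions (2) and (3) for $\P\prec\Q$ read as follows.
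\begin{enumerate}
\item[(2$'$)] No sequence $w_k\in\sU(\P)$ has $\|P_F(w_k)\|_2\to0$ for all finite $F\subset D$.
\item[(3$'$)] Some nonzero projection $q\in\BB(\Hh)$ with $\Tr_B(q)<\infty$ commutes with $\P$ and $R(B)$.
\end{enumerate}
The following consequence of Theorem \ref{PV} is essentially \cite[Theorem 3.10]{CIOS21}.

\begin{lem}\label{normal}
Assume that $\Hh$ is nonzero and weakly mixing. Let $\Ss\subset p\N p$ be an amenable von Neumann subalgebra normalized by $U(G)$. Then $\Ss\prec\Q$. Moreover, for every $\varepsilon>0$ there is a finite set $F\subset D$ such that $\|P_{D\setminus F}(a)\|_2\le\varepsilon$ for all $a\in(\Ss)_1$.
\end{lem}

\begin{proof}
Let $\Lambda$ be a hyperbolic group containing $D$. Define $\psi\colon\N\to\M=\N\overline\otimes\LL(\Lambda)$ entrywise by $v_h\mapsto v_h\otimes\lambda_{\chi(h)}$. For any $\P\subset p\N p$, condition (2) for $\psi(\P)\prec\N\otimes1$ is again (2$'$). So $\psi(\P)\prec\N\otimes1$ if and only if $\P\prec\Q$.

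Suppose that $\Ss\nprec\Q$. By Theorem \ref{PV}, $\psi(U(G)'')$ is amenable relative to $\N\otimes1$. By property (T), $\psi(p)\LL^2(\langle\M,e_{\N\otimes1}\rangle)\psi(p)$ then has a nonzero $\psi(U(G))$-central vector. Hence $U(G)''\prec\Q$, that is, $z_B\ne0$. This contradicts Lemma \ref{average}(d).

Let $\mathscr F$ be the upward directed set of projections as in (3$'$) for $\P=\Ss$. It is invariant under conjugation by $R(H)$ and $U(G)$. So $p'=\sup\mathscr F$ lies in $p\N p$ and commutes with $\Ss$ and $U(G)$. We have $p'=p$, since otherwise the first assertion, applied to $\Ss(p-p')$, would give an element of $\mathscr F$ under $p-p'$.

Let $f_F$ be the indicator function of $\{(i,h)\in X\mid\chi(h)\notin F\}$. For $a\in(\Ss)_1$ we have $\|P_{D\setminus F}(a)\|_2^2=\sum_{j=1}^n\|f_Fae_{(j,1)}\|^2$. If $q\in\mathscr F$, then $a=qa+a(p-q)$, so
$$\|f_Fae_{(j,1)}\|\le\Tr_B(qf_Fq)^{1/2}+\|(p-q)e_{(j,1)}\|.$$
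The right side does not depend on $a$, and is small if we choose first $q$ and then $F$ large.
\end{proof}

\subsection{Solidity over the base}

The next lemma is known. It was obtained in \cite[Corollary 4.7]{CIOS21}, extending \cite{CI08}, and it also follows from \cite{CY26}. We include a short proof, based on the weights used for wreath products in \cite[Section 15.3]{BO08} and adapted in \cite{CY26}.

\begin{lem}\label{solid}
Let $H\in\mathcal C_0$, let $q\in\Q$ be a nonzero projection and let $\P\subset\Q q$ be a diffuse von Neumann subalgebra. Then $\R=\P'\cap q\LL(H)q$ is amenable.
\end{lem}

\begin{proof}
Let $\ell$ be a proper length function on $H$, vanishing only at $1$. For $b\in B$, put $w_b=(\ell(b_i))_{i\in I}\in\ell^1(I)$. Then $\|w_b\|_1\ge\ell(b)$ and
$$\|w_{b'b}-w_b\|_1\le\|w_{b'}\|_1,\qquad\|w_{d\cdot b}-d\cdot w_b\|_1\le2\ell(\hat d)\,|\supp b|.$$
For each $r>0$ we have $|\supp b|\le|\{h\mid\ell(h)\le r\}|+\|w_b\|_1/r$. So $|\supp b|=o(\|w_b\|_1)$ as $b\to\infty$. The probability measures $\zeta_b=w_b/\|w_b\|_1$, with $\zeta_1$ arbitrary, therefore satisfy $\|\zeta_{b'b}-\zeta_b\|_1\to0$ and $\|\zeta_{d\cdot b}-d\cdot\zeta_b\|_1\to0$ as $b\to\infty$.

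Since the stabilizers are amenable, there are means $(m_i)_{i\in I}$ on $D$ with $m_{di}=d\cdot m_i$. For $f\in\ell^\infty(D)$, let $\tilde f$ be the operator on $\ell^2(B)=\LL^2(\Q)$ of multiplication by $b\mapsto\sum_i\zeta_b(i)m_i(f)$. Let $V_d$ be the unitary of $\ell^2(B)$ given by $b\mapsto d\cdot b$, and let $\alpha_d$ be the automorphism of $\Q$ it implements. By the previous paragraph, the operators $\tilde fv_b-v_b\tilde f$ and $V_d\tilde fV_d^*-\widetilde{d\cdot f}$ are compact for all $b\in B$ and $d\in D$.

Choose $a_k\in\sU(\P)$ tending weakly to $0$, and let $\Psi(f)$ be the weak limit of $a_k^*\tilde fa_k$ along a fixed free ultrafilter. Compact operators do not contribute to such limits. Hence $\Psi(f)$ commutes with every $v_b$, and so belongs to $\Q$. The map $\Psi$ is positive and $\Psi(1)=q$. Let $r_d\le q$ be the largest projection of $\Q$ with $r_d\alpha_d(a)=r_da$ for all $a\in\P$. Then
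$$r_d\alpha_d(\Psi(f))=\lim_k\,r_d\alpha_d(a_k)^*\,\widetilde{d\cdot f}\,\alpha_d(a_k)r_d=r_d\Psi(d\cdot f).$$

Being a subgroup of a hyperbolic group, $D$ is exact \cite[Theorems 5.1.7 and 5.3.15]{BO08}. Thus for each $k$ there are functions $f_{k,s}\ge0$ on $D$, indexed by $s\in D$ and almost all zero, such that $\sum_sf_{k,s}=1$ and $\lim_k\big\|\sum_s|d\cdot f_{k,s}-f_{k,ds}|\big\|_\infty=0$ for all $d\in D$. Put
$$\eta_k=\sum_{s\in D}\Psi(f_{k,s})^{1/2}\,v_{\hat s}e_\Q v_{\hat s}^*\in q\LL^2(\langle\LL(H),e_\Q\rangle)q.$$
This vector commutes with $\Q$, and $\langle a\eta_k,\eta_k\rangle=\langle\eta_ka,\eta_k\rangle=\tau(a)$ for $a\in q\LL(H)q$. Moreover,
\begin{align*}
\|r_dv_{\hat d}\eta_k-\eta_kr_dv_{\hat d}\|_2^2&=\sum_s\big\|r_d\big(\Psi(d\cdot f_{k,s})^{1/2}-\Psi(f_{k,ds})^{1/2}\big)\big\|_2^2\\
&\le\sum_s\tau\big(\Psi(|d\cdot f_{k,s}-f_{k,ds}|)\big)\longrightarrow0.
\end{align*}
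Comparing Fourier coefficients shows that the spaces $\Q r_dv_{\hat d}$ span a $\|\cdot\|_2$-dense subspace of $\R$. Hence $\|a\eta_k-\eta_ka\|_2\to0$ for all $a\in\R$. So $\R$ is amenable relative to the abelian algebra $\Q$, and is amenable.
\end{proof}

\section{Rigidity for modules}

In this section we prove the two results on which the argument rests. Hyperbolicity plays no role in either. The first is a form of \cite[Theorem 4.1]{Po03}. Its proof begins by bounding the length of the Fourier support, as in \cite{Io06} and \cite[Section 4]{IPV10}. The rest of those arguments is replaced by the search for an atom.

\begin{thm}\label{split}
Let $\Gamma=B\rtimes\Sigma$, where $B=\bigoplus_{i\in I}C_i$ is abelian and $\Sigma$ permutes the summands according to an action $\Sigma\curvearrowright I$ with amenable stabilizers. If a $G$-$\Gamma$-module satisfies $z_\Gamma\ne0$, then it satisfies $z_\Sigma\ne0$.
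\end{thm}

\begin{proof}
Passing to a submodule $\Hh$, we may assume that $t=\Tr_\Gamma(1_\Hh)\in(0,\infty)$. Write $X=J\times\Gamma$, so that $R(\Gamma)'=\BB(\ell^2(J))\overline\otimes\LL(\Gamma)$. Expand $U_g=\sum_\gamma U_g(\gamma)\otimes\lambda_\gamma$, and define probability measures $\nu_g$ on $\Gamma$ and a normal state $\varphi$ on $\BB(\Hh)$ by
$$\nu_g(\gamma)=t^{-1}\|U_g(\gamma)\|_{\rm HS}^2,\qquad\varphi(a)=t^{-1}\sum_{j\in J}\langle ae_{(j,1)},e_{(j,1)}\rangle.$$
Then $\varphi(U_g^*fU_g)=\int f\,d\nu_g$ for $f\in\ell^\infty(\Gamma)\subset\ell^\infty(X)$.

Let $\Omega=\prod_{i\in I}(C_i\cup\{\infty\})$ be the product of the one-point compactifications. The right action $\omega\cdot(\sigma b)=\sigma^{-1}\omega\sigma b$ of $\Gamma$ on $B=\Sigma\backslash\Gamma$ extends to an action by homeomorphisms of $\Omega$. Put $\beta(\gamma)=1\cdot\gamma\in B$ and $|\gamma|=|\supp\beta(\gamma)|$. Let $\Omega_k\subset\Omega$ consist of the points with at most $k$ coordinates different from $1$. This set is closed and {\it countable}.

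The number $|\gamma'\gamma^{-1}|$ is the Hamming distance between $\beta(\gamma)$ and $\beta(\gamma')$. So for $0<r<1$ the kernel $r^{|\gamma'\gamma^{-1}|}=\prod_i\big(r+(1-r)1_{\beta(\gamma)_i=\beta(\gamma')_i}\big)$ is positive definite, and $M_r\colon\lambda_\gamma\mapsto r^{|\gamma|}\lambda_\gamma$ is completely positive on $\LL(\Gamma)$. Consequently, the functions
$$g\longmapsto t^{-1}\Tr_\Gamma\big(U_g^*({\rm id}\otimes M_r)(U_g)\big)=\int r^{|\gamma|}\,d\nu_g(\gamma)$$
are positive definite on $G$. As $r\to1$ they tend to $1$ pointwise, and thus uniformly by property (T). Choose $r$ for which this function is at least $3/4$ on $G$, and $k$ with $r^k\le1/4$. Then
\begin{equation}\label{length}
\nu_g(\beta^{-1}(\Omega_k))\ge1/2\qquad\text{for all }g\in G.
\end{equation}

The unital positive map $C(\Omega)\ni f\mapsto\Phi(f\circ\beta)$ is integration against a positive operator valued measure $E$ on $\Omega$. By uniqueness in the Riesz representation theorem, $E(Z)$ is harmonic and $R_\gamma E(Z)R_\gamma^*=E(Z\gamma^{-1})$ for every Borel set $Z$. By \eqref{length}, $\varphi(\Phi(f\circ\beta))\ge1/2$ for every continuous $f\ge1_{\Omega_k}$. Since $\Omega_k$ is closed, we get $\varphi(E(\Omega_k))\ge1/2$. Since it is countable, $a=E(\{\omega\})\ne0$ for some $\omega\in\Omega_k$.

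Let $\Gamma_\omega$ be the stabilizer of $\omega$. Then $a$ commutes with $R(\Gamma_\omega)$, and
$$\Tr_{\Gamma_\omega}(a)=t\sum_{\gamma\in\Gamma/\Gamma_\omega}\varphi(R_\gamma aR_\gamma^*)=t\,\varphi(E(\omega\Gamma))\le t.$$
Lemma \ref{average}(a) gives $z_{\Gamma_\omega}\ne0$. If $\omega\in B$, then $\Gamma_\omega$ is conjugate to $\Sigma$ and we are done. Otherwise, the image of $\Gamma_\omega$ in $\Sigma$ preserves the finite nonempty set $\{i\mid\omega_i=\infty\}$. So $\Gamma_\omega$ is amenable, and Lemma \ref{average}(c),(d) gives $z_\Sigma\ge z_{\{1\}}\ne0$.
\end{proof}

The second result recognizes modules which come from group homomorphisms. Let $K<G$ be a finite index subgroup, and let $\delta\colon K\to H$ and $\rho\colon K\to\sU(\mathbb C^s)$ be homomorphisms, where $s\geq1$. We denote by $\rho\otimes v_\delta$ the representation $g\mapsto\rho(g)\otimes v_{\delta(g)}$ of $K$ on $\mathbb C^s\otimes\ell^2(H)$. The induced representation $\Ind_K^G(\rho\otimes v_\delta)$ takes values in $\mathbb M_{[G:K]s}(\LL(H))$, so it is a $G$-$H$-module.

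The proof below passes from commuting operators on a triple tensor product to an abelian algebra of slices, and then to finite rank projections whose stabilizers are graphs. This scheme appears earlier in \cite[Section 1.3]{OA26}, in the study of lattice factors. There the commutation comes from an analysis of boundary maps. Here it is an instance of Lemma \ref{average}(c).

\begin{thm}\label{square}
Let $H$ be a group whose nontrivial elements have amenable centralizers, and let $\Delta<H\times H$ be the diagonal subgroup. Let $\Hh\subset\ell^2(X)$ be a weakly mixing $G$-$H$-module with $X/H$ finite. Regard $\Hh\otimes\Hh\subset\ell^2(X\times X)$ as a $G$-$(H\times H)$-module via $U\otimes U$, and assume that $z=z_\Delta(\Hh\otimes\Hh)\ne0$.

Then $\Hh$, as a representation of $G\times H$, contains $\Ind_K^G(\rho\otimes v_\delta)$ for some $K,\delta,\rho$ as above.
\end{thm}

\begin{proof}
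Consider the $G$-$H^3$-module $\Hh^{\otimes3}$. For finite $F\subset X\times X$, the set $F\Delta\times X$ is a finite union of orbits of $\Delta\times H$, and $\Phi(1_{F\Delta\times X})=\Phi(1_{F\Delta})\otimes1$. By Lemma \ref{average}(b), $z_{12}:=z\otimes1$ equals $z_{\Delta\times H}$. In the same way, the copy $z_{13}$ of $z$ on the first and third factors equals $z_\Sigma$ for $\Sigma=\{(h,h',h)\mid h,h'\in H\}$. By Lemma \ref{average}(c),
$$z_{12}z_{13}=z_{13}z_{12}.$$
Applying normal functionals to the last two factors, we see that the slices $({\rm id}\otimes\varphi)(z)$, $\varphi\in\BB(\Hh)_*$, commute with each other. They generate an abelian von Neumann algebra $\A\subset\BB(\Hh)$ with $z\in\A\overline\otimes\BB(\Hh)$. Every $U_gR_h$ normalizes $\A$, because $U_gR_h\otimes U_gR_h$ commutes with $z$.

For $h\ne1$, the group $\Delta\cap(h,1)\Delta(h,1)^{-1}$ is isomorphic to the centralizer of $h$, so it is amenable. As $\Hh\otimes\Hh$ is weakly mixing, Lemma \ref{average}(c),(d) gives
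\begin{equation}\label{wandering}
z\perp(R_h\otimes1)z(R_h\otimes1)^*\qquad\text{for all }h\in H\setminus\{1\}.
\end{equation}
Choose a normal state $\varphi$ with $a=({\rm id}\otimes\varphi)(z)\ne0$. By \eqref{wandering}, $\sum_hR_haR_h^*\le1$. So the usual trace of $a$, which equals $\Tr_H(\sum_hR_haR_h^*)$, is at most $|X/H|$. Hence $a$ is compact, and $\A$ has a minimal projection $q$ of finite rank $s$ with $qa\ne0$. By minimality, $(q\otimes1)z=q\otimes q'$ for a nonzero projection $q'$. Thus \eqref{wandering} implies that $R_hqR_h^*\ne q$ for $h\ne1$.

The stabilizer of $q$ in $G\times H$ is therefore the graph of a homomorphism $\delta\colon K\to H$, for a subgroup $K<G$. Let $\rho(g)$ be the restriction of $U_gR_{\delta(g)}$ to $q\Hh\cong\mathbb C^s$, for $g\in K$. Distinct translates of $q$ are minimal projections of $\A$, so they are orthogonal. It follows that
$$W\colon q\Hh\otimes\ell^2(H)\to\Hh,\qquad W(\xi\otimes e_h)=R_h^*\xi,$$
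is an $H$-equivariant isometry with $U_gW=W(\rho(g)\otimes v_{\delta(g)})$ for $g\in K$. It also follows that the ranges of the $U_gW$, $g\in G/K$, are pairwise orthogonal. Hence $[G:K]s\le\Tr_H(1_\Hh)<\infty$, and the sum of these ranges is a copy of $\Ind_K^G(\rho\otimes v_\delta)$.
\end{proof}

\section{Rigidity for embeddings into wreath-like product II$_1$ factors}

We now describe the embeddings of $\LL(G)$ into all amplifications of $\LL(H)$, and then deduce Theorem \ref{main}.

\begin{thm}\label{amplified}
Let $G,A$ and $H$ be as in Theorem \ref{main}, let $t>0$, and let $\theta\colon\LL(G)\to\LL(H)^t$ be a unital $*$-homomorphism. Then $t$ is an integer, and $g\mapsto\theta(u_g)$ is conjugate by a unitary of $\mathbb M_t(\LL(H))$ to
$$\bigoplus_{j=1}^l\Ind_{K_j}^G(\rho_j\otimes v_{\delta_j}).$$
Here $K_j<G$ has finite index, $\delta_j\colon K_j\to H$ is an injective homomorphism, $\rho_j$ is a unitary representation of $K_j$ of dimension $s_j\geq1$, and $\sum_j[G:K_j]s_j=t$.
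\end{thm}

\begin{proof}
We use the notation of Section \ref{setup}, with $n=\lceil t\rceil$, $\LL(H)^t=p\N p$ and $U_g=\theta(u_g)$. Since $\LL(G)$ is a II$_1$ factor, $\theta$ preserves the normalized traces and is normal. So $U_g\to0$ weakly as $g\to\infty$, and $\Hh=p\ell^2(X)$ is weakly mixing. By a {\it column} we mean an element of $\mathbb M_{n,1}(\LL(H))$. We view a column $\xi$ both as an operator $\ell^2(H)\to\ell^2(X)$ and as the vector $\xi e_1\in\ell^2(X)$.

Our aim is to verify the hypothesis of Theorem \ref{square}, and we do so in three claims. The first follows the opening of the proof of \cite[Theorem 5.1]{CIOS24}.

\begin{claim}\label{one}
There is a nonzero column $\xi_0=p\xi_0$ such that, for every $\varepsilon>0$, some finite set $F\subset D$ satisfies
$$\|P_{D\setminus F}(U_g\xi_0v_b\xi_0^*U_g^*)\|_2\le\varepsilon\qquad\text{for all }g\in G,\ b\in B.$$
\end{claim}

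\begin{proof}[Proof of Claim \ref{one}]
The algebra $\P=\theta(\LL(A))$ is diffuse, abelian and normalized by $U(G)$. By Lemma \ref{normal}, $\P\prec\Q$. So there are a projection $q\in\Q$, a normal unital $*$-homomorphism $\phi\colon\P\to\Q q$ and a nonzero partial isometry $\xi_0\in p\mathbb M_{n,1}(\LL(H))q$ with $a\xi_0=\xi_0\phi(a)$ for $a\in\P$. Put $\R=\P'\cap p\N p$. Then
$$\xi_0\Q\xi_0^*\subset\R\qquad\text{and}\qquad\xi_0^*\R\xi_0\subset\phi(\P)'\cap q\LL(H)q.$$
As $\phi(\P)$ is diffuse, Lemma \ref{solid} shows that the corner of $\R$ cut by $\xi_0\xi_0^*$ is amenable. Hence $\xi_0\Q\xi_0^*$ lies in the largest amenable direct summand $\R p_0$ of $\R$. Since $U(G)$ normalizes $\R$, it commutes with $p_0$ and normalizes $\R p_0$. Now apply Lemma \ref{normal} to $g\mapsto U_gp_0$ and $\Ss=\R p_0$.
\end{proof}

Let $\Delta<H\times H$ be the diagonal subgroup, and put
$$\Gamma=\{(h,h')\in H\times H\mid\chi(h)=\chi(h')\}=(B\times\{1\})\rtimes\Delta.$$
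Since $B$ is abelian, $\Delta_B=\{(b,b)\mid b\in B\}$ is normal in $\Gamma$. Identifying $\Delta/\Delta_B$ with $D$, we have $\Gamma/\Delta_B=B\rtimes D$. Both of these semidirect products satisfy the hypothesis of Theorem \ref{split}.

The group $B\rtimes D$ acts freely on $Y=(X\times X)/\Delta_B$. Sending an operator $a$ to its matrix $(x,y)\mapsto\langle ae_y,e_x\rangle$ identifies $\LL^2(R(B)',\Tr_B)$ with $\ell^2(Y)$. Under this identification, $(h,h')\in\Gamma$ acts by $a\mapsto R_haR_{h'}^*$. Therefore
$$\K=p\,\LL^2(R(B)',\Tr_B)\,p\subset\ell^2(Y),\qquad g\cdot a=U_gaU_g^*,$$
is a $G$-$(B\rtimes D)$-module. It is a concrete model of $\Hh\otimes_\Q\overline\Hh$. For columns $\xi,\eta$, let $[\xi,\eta]=\xi1_B\eta^*$, where $1_B\in\ell^\infty(H)$. Its matrix is
$$[\xi,\eta](x,y)=\sum_{b\in B}\xi(xb)\overline{\eta(yb)}.$$
The vectors $[e_x,e_y]$ run through the standard basis of $\ell^2(Y)$. So the vectors $[\xi,\eta]$ with $\xi=p\xi$ and $\eta=p\eta$ span a dense subspace of $\K$. For these, $g\cdot[\xi,\eta]=[U_g\xi,U_g\eta]$.

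\begin{claim}\label{two}
$z_D(\K)\ne0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{two}]
For $F\subset D$, let $Y_F\subset Y$ consist of the classes of the pairs $((i,h),(j,h'))$ with $\chi(hh'^{-1})\in F$. If $F$ is finite, then $Y_F$ is a union of $n^2|F|$ orbits of $B\rtimes D$. Let $(b_k)$ be the sequence from Lemma \ref{group}(b). We first show that, for all columns $\xi,\eta$ and all $F\subset D$,
\begin{equation}\label{generic}
\|1_{Y_F}[\xi,\eta]\|_2=\lim_k\|P_F(\xi v_{b_k}\eta^*)\|_2.
\end{equation}
Both $\|[\xi,\eta]\|_2$ and $\|\xi v_b\eta^*\|_2$ are at most $\min(\|\xi\|_2\|\eta\|,\|\xi\|\|\eta\|_2)$. Approximating first $\xi$ and then $\eta$, we may assume that both are finitely supported. Then $\xi v_b\eta^*$ is the image of $[\xi,\eta]$ under the linear map which sends the basis vector of $((i,h),(j,h'))\Delta_B$ to the matrix with the single entry $v_{hbh'^{-1}}$ in position $(i,j)$. Two pairs $(h_1,h_1')$ and $(h_2,h_2')$ give the same entry exactly when
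$$b^{-1}(h_2^{-1}h_1)b=h_2'^{-1}h_1'.$$
If $h_2^{-1}h_1\in B$, this says that the pairs agree modulo $\Delta_B$. Otherwise it fails for $b=b_k$ and large $k$. So for large $k$, distinct basis vectors in the support of $[\xi,\eta]$ have orthonormal images. This proves \eqref{generic}.

Take $\xi_0$ from Claim \ref{one}, and a finite set $F$ corresponding to $\varepsilon=\frac12\|[\xi_0,\xi_0]\|_2>0$. By \eqref{generic}, applied to $D\setminus F$, the part of $g\cdot[\xi_0,\xi_0]$ outside $Y_F$ has norm at most $\varepsilon$ for every $g\in G$. Hence $\Phi(1_{Y_F})\ne0$, and $z_{B\rtimes D}(\K)\ne0$ by Lemma \ref{average}(b). Theorem \ref{split} now gives the claim.
\end{proof}

\begin{claim}\label{three}
$z_\Delta(\Hh\otimes\Hh)\ne0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{three}]
Let $x,y\in X$, and let $O\subset Y$ be the $D$-orbit of $(x,y)\Delta_B$. For all columns $\xi,\eta$, the Cauchy--Schwarz inequality gives
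\begin{align*}
\|1_O[\xi,\eta]\|_2^2&=\sum_{d\in D}\Big|\sum_{b\in B}\xi(x\hat db)\overline{\eta(y\hat db)}\Big|^2\\
&\le\sum_{d\in D}\sum_{b,b'\in B}|\xi(x\hat db)|^2|\eta(y\hat db')|^2=\|1_{(x,y)\Gamma}(\xi\otimes\eta)\|_2^2.
\end{align*}
By Claim \ref{two} and Lemma \ref{average}(b), we can choose $x,y$ and columns $\xi=p\xi$, $\eta=p\eta$ for which $\mathfrak m(g\mapsto\|1_O[U_g\xi,U_g\eta]\|_2^2)>0$. The inequality, applied to $U_g\xi$ and $U_g\eta$, shows that $\Phi(1_{(x,y)\Gamma})\ne0$ on $\Hh\otimes\Hh$. Thus $z_\Gamma(\Hh\otimes\Hh)\ne0$. The claim follows from Theorem \ref{split}, applied to $\Hh\otimes\Hh$ as a $G$-$\Gamma$-module.
\end{proof}

By Lemma \ref{group}(a) and Theorem \ref{square}, $\Hh$ contains a copy of some $\Ind_K^G(\rho\otimes v_\delta)$, with $\dim\rho=s$. The group $\ker\delta$ preserves the finite dimensional subspace $\mathbb C^s\otimes e_1$. Since $U_g\to0$ weakly, $\ker\delta$ is finite. It is normal in a finite index subgroup of the ICC group $G$, so it is trivial.

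The projection $p'$ onto the orthogonal complement of this copy in $\Hh$ lies in $p\N p$, commutes with $\theta(\LL(G))$, and has trace $t-[G:K]s\le t-1$. If $p'\ne0$, we repeat the argument with $\theta(\cdot)p'$. After finitely many steps, $\Hh$ is decomposed as in the statement. In particular, $t=n$ and $p=1$. The unitary implementing the decomposition commutes with $R(H)$, so it belongs to $\mathbb M_t(\LL(H))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{amplified} with $t=\tau(p)\le1$. The equality $\sum_j[G:K_j]s_j=t$ forces $t=l=s_1=1$ and $K_1=G$, which is the first assertion. An embedding of groups induces an embedding of their von Neumann algebras, so the criterion for $\LL(G)\hookrightarrow\LL(H)$ follows.

If $\LL(G)\hookrightarrow_{\rm s}\LL(H)$, Theorem \ref{amplified} provides an injective homomorphism $\delta_1\colon K_1\to H$ with $[G:K_1]<\infty$. Conversely, suppose that a subgroup $K<G$ of finite index $k$ embeds into $H$. Then $\LL(G)\subset\mathbb M_k(\LL(K))\hookrightarrow\LL(H)^k$.
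\end{proof}

\begin{thebibliography}{CFOT25}
\small

\bibitem[Be90]{Be90} M. E. B. Bekka, Amenable unitary representations of locally compact groups, {\it Invent. Math.} {\bf 100} (1990), 383--401.

\bibitem[BO08]{BO08} N. Brown and N. Ozawa, {\it C$^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem[CFOT25]{CFOT25} I. Chifan, A. Fern\'andez Quero, D. Osin and H. Tan, W$^*$-superrigidity for property (T) groups with infinite center, arXiv:2503.12742.

\bibitem[CI08]{CI08} I. Chifan and A. Ioana, Ergodic subequivalence relations induced by a Bernoulli action, {\it Geom. Funct. Anal.} {\bf 20} (2010), 53--67.

\bibitem[CIOS21]{CIOS21} I. Chifan, A. Ioana, D. Osin and B. Sun, Wreath-like products of groups and their von Neumann algebras I: W$^*$-superrigidity, {\it Ann. of Math.} {\bf 198} (2023), 1261--1303.

\bibitem[CIOS24]{CIOS24} I. Chifan, A. Ioana, D. Osin and B. Sun, Wreath-like products of groups and their von Neumann algebras III: Embeddings, arXiv:2402.19461.

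\bibitem[CL25]{CL25} I. Chifan and J. Lim, Property (T) group factors whose Jones index set equals all positive integers, arXiv:2511.04822.

\bibitem[CY26]{CY26} I. Chifan and Z. Yang, Bi-exact wreath-like product groups, arXiv:2609.24923.

\bibitem[DP20]{DP20} S. Das and J. Peterson, Poisson boundaries of II$_1$ factors, {\it Compos. Math.} {\bf 158} (2022), 1746--1776.

\bibitem[DV24]{DV24} M. Donvil and S. Vaes, W$^*$-superrigidity for cocycle twisted group von Neumann algebras, arXiv:2401.06053.

\bibitem[Io06]{Io06} A. Ioana, Rigidity results for wreath product II$_1$ factors, {\it J. Funct. Anal.} {\bf 252} (2007), 763--791.

\bibitem[Io10]{Io10} A. Ioana, W$^*$-superrigidity for Bernoulli actions of property (T) groups, {\it J. Amer. Math. Soc.} {\bf 24} (2011), 1175--1226.

\bibitem[IPV10]{IPV10} A. Ioana, S. Popa and S. Vaes, A class of superrigid group von Neumann algebras, {\it Ann. of Math.} {\bf 178} (2013), 231--286.

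\bibitem[Iz02]{Iz02} M. Izumi, Non-commutative Poisson boundaries and compact quantum group actions, {\it Adv. Math.} {\bf 169} (2002), 1--57.

\bibitem[Ji15]{Ji15} Y. Jiang, A remark on $\mathbb T$-valued cohomology groups of algebraic group actions, {\it J. Funct. Anal.} {\bf 271} (2016), 577--592.

\bibitem[OA26]{OA26} OpenAI, Arithmeticity of twisted finite correspondences for lattices over local fields, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[OP07]{OP07} N. Ozawa and S. Popa, On a class of II$_1$ factors with at most one Cartan subalgebra, {\it Ann. of Math.} {\bf 172} (2010), 713--749.

\bibitem[Po03]{Po03} S. Popa, Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups, I, {\it Invent. Math.} {\bf 165} (2006), 369--408.

\bibitem[Po04]{Po04} S. Popa, Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups, II, {\it Invent. Math.} {\bf 165} (2006), 409--451.

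\bibitem[Po05]{Po05} S. Popa, Cocycle and orbit equivalence superrigidity for malleable actions of $w$-rigid groups, {\it Invent. Math.} {\bf 170} (2007), 243--295.

\bibitem[PV12]{PV12} S. Popa and S. Vaes, Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of hyperbolic groups, {\it J. Reine Angew. Math.} {\bf 694} (2014), 215--239.

\bibitem[PV21]{PV21} S. Popa and S. Vaes, W$^*$-rigidity paradigms for embeddings of II$_1$ factors, {\it Comm. Math. Phys.} {\bf 395} (2022), 907--961.

\bibitem[Va10]{Va10} S. Vaes, One-cohomology and the uniqueness of the group measure space decomposition of a II$_1$ factor, {\it Math. Ann.} {\bf 355} (2013), 661--696.

\end{thebibliography}

\end{document}
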